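# Continuous selections for pairs but not for triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct in ZFC a complete metric space that has a continuous selection for its two-point sets but none for its three-point sets. This solves a 2004 problem of Gutev and Nogura. It also answers the weak orderability problem of van Mill and Wattel negatively for metrizable spaces; that problem was open even for normal spaces. More generally, we determine exactly which sets occur as $\{n:[X]^n\text{ has a continuous selection}\}$ for a Hausdorff space $X$, and we realize each of them by a complete metric space.

## 1. Introduction

All spaces are Hausdorff, and $\mathbb N=\{1,2,\dots\}$. Write $[X]^n$ for the set of $n$-point subsets of $X$, and put $\mathcal F_n(X)=\bigcup_{1\le k\le n}[X]^k$. Both carry the Vietoris topology. A *selection* is a map $f$ with $f(S)\in S$ for all $S$ in its domain. The *spectrum* of $X$ is
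$$\operatorname{Sp}(X)=\{n\in\mathbb N:[X]^n\text{ has a continuous selection}\}.$$

A *weak selection* is a selection for $\mathcal F_2(X)$. Continuity at singletons is automatic, so $X$ has a continuous weak selection exactly when $2\in\operatorname{Sp}(X)$. A space is *weakly orderable* if its topology contains the order topology of some linear order. In that case $S\mapsto\min S$ shows that $\operatorname{Sp}(X)=\mathbb N$.

**Problem 1** (Gutev and Nogura [9]). Is there a space with a continuous weak selection but with no continuous selection for $\mathcal F_n(X)$, for some $n>2$?

**Problem 2** (van Mill and Wattel [17]; for normal spaces, [11]). Is every normal space with a continuous weak selection weakly orderable?

### Previous results

Problem 1 is recorded as open, even for $n=3$, in [10] and [3]. The following was known.

- A continuous weak selection gives continuous selections for all finite sets if $X$ is separable (Hrušák and Martínez-Ruiz [15]), or scattered and hereditarily paracompact (Jiang [16]).
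- If $\mathcal F_n(X)$ and $[X]^{n+1}$ have continuous selections, then so does $\mathcal F_{n+1}(X)$ (Gutev [6]; the case $n=2$ is in [4]). Hence
$$\mathcal F_n(X)\text{ has a continuous selection}\iff\{1,\dots,n\}\subseteq\operatorname{Sp}(X).\tag{1}$$
- A continuous selection for $\mathcal F_3(X)$ gives one for $\mathcal F_4(X)$ [10]. More generally, for $k\ge1$, one for all of $\mathcal F_{2k+1}(X)$ gives one for $\mathcal F_{2k+2}(X)$ [6]. Cruz Chapital [3] proved that one for $\mathcal F_m(X)$ gives one for $[X]^n$ whenever $n\le2m$ is composite.
- There are connected spaces with $n+1\in\operatorname{Sp}(X)$ and $n\notin\operatorname{Sp}(X)$ (Buhagiar and Gutev [2]). They have no continuous weak selection.

Problem 2 has a positive answer for compact spaces [17] and for second countable spaces [5]. Hrušák and Martínez-Ruiz [15] found a counterexample that is not normal. It is separable, so its spectrum is $\mathbb N$. The normal case is recorded as open in [7] and [8].

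### New results

**Theorem A.** *For every prime $p$ there is a completely metrizable space $X$ of weight $\aleph_1$ with $\operatorname{Sp}(X)=\mathbb N\setminus\{p\}$. For $p=3$, this space has a continuous weak selection, has no continuous selection for $\mathcal F_3(X)$, and is not weakly orderable.*

This settles both problems. By [15] and [5], the weight is the least possible for either one.

We also determine all spectra. If a group $G$ acts on a finite set $\Omega$, let $\operatorname{sp}(G,\Omega)$ be the set of $m\in\mathbb N$ for which there is an *equivariant* selection $h:[\Omega]^m\to\Omega$, meaning that $h(gA)=g\,h(A)$ for all $g$ and $A$. This set contains every $m>|\Omega|$, vacuously. It contains $|\Omega|$ exactly when $G$ has a *fixed point*, that is, a point fixed by all of $G$.

**Theorem B.** *For $Z\subseteq\mathbb N$ the following are equivalent.*

1. *$Z$ is the spectrum of a Hausdorff space.*
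2. *For each $n\in\mathbb N\setminus Z$ there is a permutation group $G$ on an $n$-point set $\Omega$ such that $G$ has no fixed point and $Z\subseteq\operatorname{sp}(G,\Omega)$.*
3. *$Z$ is the spectrum of a completely metrizable space of weight $\aleph_1$.*
4. *$Z$ is the spectrum of a zero-dimensional, first countable space of cardinality $\aleph_1$ whose non-isolated points form a discrete set.*

In the next theorem, an arrow means that for every Hausdorff space $X$, if the first hyperspace has a continuous selection then so does the second.

**Theorem C.** *Let $m,n\ge2$.*

1. *$\mathcal F_m(X)\Rightarrow[X]^n$ if and only if $n$ is not a sum of primes greater than $m$.*
2. *$\mathcal F_m(X)\Rightarrow\mathcal F_n(X)$ if and only if there is no prime $p$ with $m<p\le n$.*
3. *$[X]^m\Rightarrow[X]^n$ if and only if $m=n$ or $(m,n)=(2,4)$.*

*Every implication that fails has a completely metrizable counterexample.*

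Sums of primes may have repeated terms or a single term.

### Method and credits

The guiding idea comes from Halbeisen and Schumacher's study of Ramsey Choice in ZF [13], which continues a line begun by Mostowski [18]. To obstruct choice from $n$-sets, they write $n$ as a sum of primes and rotate blocks of these prime sizes. When no suitable sum exists, a divisibility property of binomial coefficients breaks the symmetry.

In [13] the rotations are symmetries of a permutation model. Here they become the transition maps of a finite covering space. The main task is to make these symmetries unavoidable without creating any other obstruction to selection.

The construction borrows from Heath's V-space [14], Stone's non-$\sigma$-discrete metric space of countable ordinals [19], and the cobweb spaces of [1]. Section 2 uses the partition into isomorphism types from [3]. The list of pairs in Theorem C(3) is the same as the one found for Ramsey Choice by Halbeisen, Plati and Shelah [12].

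We use standard facts about stationary subsets of $\omega_1$. Theorem C also uses (1) and Bertrand's postulate. For non-cyclic groups, which are needed only in Theorem B, we use the following result.

**Todorčević's theorem** [20]. *There is a map $c:[\omega_1]^2\to\omega$ with $c\big[[U]^2\big]=\omega$ for every uncountable $U\subseteq\omega_1$.*

## 2. Preliminaries and the necessary condition

Let $S=\{x_1,\dots,x_m\}\in[X]^m$, and let $U_i\ni x_i$ be pairwise disjoint open sets. The sets consisting of exactly one point from each $U_i$ form a *box* at $S$. Boxes form a neighbourhood base at $S$ in $[X]^m$. This gives the first two of the following facts.

**(F1)** A selection on an open subset of $[X]^m$ is continuous if and only if each $S$ in its domain has a box on which the selected point always lies in the same $U_i$. This property passes to smaller boxes.

**(F2)** If $\lambda$ is a locally constant function on $X$, then $S\mapsto\lambda[S]$ is locally constant on $[X]^m$. In particular, for clopen $C\subseteq X$, the conditions $S\subseteq C$ and $S\cap C\ne\emptyset$ define clopen sets.

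**(F3)** If $[X]^m$ is covered by countably many clopen sets, each with a continuous selection, then $m\in\operatorname{Sp}(X)$. Indeed, enumerate these sets and use, for each $S$, the first one that contains it.

Call a strict linear order on a space $C$ *open* if it is an open subset of $C\times C$. A topological sum of spaces with open orders has an open order, defined lexicographically. From (F1) and (F2) we get:

**(F4)** If $C\subseteq X$ is clopen and has an open order, then $S\mapsto\min(S\cap C)$ is a continuous selection on the clopen set $\{S\in[X]^m:S\cap C\ne\emptyset\}$.

**Proposition 1.** *If $n\notin\operatorname{Sp}(X)$, there is a permutation group $G$ on an $n$-point set $\Omega$ such that $G$ has no fixed point and $\operatorname{Sp}(X)\subseteq\operatorname{sp}(G,\Omega)$.*

*Proof.* For each $m\in\operatorname{Sp}(X)$ with $m<n$, fix a continuous selection $f_m$ for $[X]^m$. Regard each $S\in[X]^n$ as a finite structure, equipped with the maps $f_m{\restriction}[S]^m$.

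Apply (F1) to the finitely many relevant subsets of $S$. This gives a box at $S$ such that, for every $S'$ in the box, the natural bijection $S\to S'$ is an isomorphism.

Suppose that $\operatorname{Aut}(S)$ has a fixed point for every $S$. For each isomorphism type that occurs, choose a representative $R$ and a fixed point $x_R$ of $\operatorname{Aut}(R)$. For $S\cong R$, let $f(S)$ be the image of $x_R$ under an isomorphism $R\to S$. This point does not depend on the isomorphism, so isomorphisms preserve $f$. By the preceding paragraph and (F1), $f$ is continuous. This contradicts $n\notin\operatorname{Sp}(X)$.

So some $\operatorname{Aut}(S)$ has no fixed point. Take $\Omega=S$ and $G=\operatorname{Aut}(S)$. The maps $f_m{\restriction}[S]^m$ are equivariant, and every $m>n$ lies in $\operatorname{sp}(G,\Omega)$ vacuously. ∎

## 3. The construction

Sections 3 and 4 prove the following theorem.

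**Theorem 2.** *Let $(G_\nu,\Omega_\nu)$, $\nu<\omega$, be permutation groups on nonempty finite sets. Then there is a space $X$ with*
$$\operatorname{Sp}(X)=\bigcap_{\nu<\omega}\operatorname{sp}(G_\nu,\Omega_\nu).$$
*It can be chosen with the properties in Theorem B(3), or with those in Theorem B(4).*

We treat both versions together. Fix $b\in\{0,1\}$ and let $I=[0,b]$. The case $b=1$ gives the metrizable space, and $b=0$ gives the zero-dimensional one.

### A labelled graph

Let $V$ be the set of nonzero countable limit ordinals. Partition $V$ into stationary sets $V_\nu$, $\nu<\omega$. For $\alpha\in V$, choose pairwise distinct sequences $r_\alpha\in2^\omega$ and surjections $e_\alpha:\omega\to\alpha$. Define
$$u_\alpha(l)=(r_\alpha(l),e_\alpha(l)),\qquad \Delta(\alpha,\beta)=\min\{l:u_\alpha(l)\ne u_\beta(l)\}\quad(\alpha\neq\beta).$$
An *edge* is a pair $a=\{\alpha,\beta\}\in[V_\nu]^2$ for some $\nu$. Its *level* is $\Delta(a)=\Delta(\alpha,\beta)$.

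Label the edges $a\in[V_\nu]^2$ by elements $g_a\in G_\nu$ so that
$$\{g_a:a\in[U]^2\}\text{ generates }G_\nu\quad\text{for every uncountable }U\subseteq V_\nu.\tag{2}$$
If $G_\nu$ is cyclic, give every edge the same generator. In general, compose Todorčević's map with a surjection $\omega\to G_\nu$.

For an edge $a=\{\alpha,\beta\}$ with $\alpha<\beta$, put
$$t_{a,\alpha}=0,\qquad t_{a,\beta}=b,\qquad \tau_{a,\alpha}=\mathrm{id},\qquad\tau_{a,\beta}=g_a.$$

### The space

The set $X$ is the disjoint union of two kinds of points:

- *core points* $(\alpha,i)$, where $\alpha\in V_\nu$ and $i\in\Omega_\nu$ for some $\nu$;
- points $(a,j,t)$, where $a\in[V_\nu]^2$ and $j\in\Omega_\nu$ for some $\nu$, and $t\in I$.

The set $I_{a,j}=\{(a,j,t):t\in I\}$ is a *segment over $a$*. It carries the topology of $I$, and its level is $\Delta(a)$. For a core point $(\alpha,i)$ and $k\ge1$, let
$$N_k(\alpha,i)=\{(\alpha,i)\}\cup\big\{(a,j,t):\ \alpha\in a,\ \ \Delta(a)\ge k,\ \ \tau_{a,\alpha}(j)=i,\ \ |t-t_{a,\alpha}|<2^{-k}\big\}.$$
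These sets decrease with $k$. Each contains just one core point and meets every segment in a relatively open set. Together with the open subsets of segments, they therefore form a base for a topology on $X$.

We need four objects associated with $X$.

**Layers.** Let $L_k$ be the union of the segments of level $k$. It misses every $N_{k+1}(\alpha,i)$. So $L_k$ is clopen, and so is each segment.

**Stars.** For $\alpha\in V_\nu$, let $C_\alpha$ consist of $\{\alpha\}\times\Omega_\nu$ and all segments over edges containing $\alpha$. This set is open. It is also closed, because it misses $N_k(\beta,j)$ whenever $\beta\ne\alpha$ and $k>\Delta(\alpha,\beta)$. The last fact can be restated as
$$C_\gamma\cap N_k(\alpha,i)\ne\emptyset\ \Longrightarrow\ u_\gamma{\restriction}k=u_\alpha{\restriction}k.\tag{3}$$

**Sheets.** For $\alpha\in V_\nu$, define $\pi_\alpha:C_\alpha\to\Omega_\nu$ by $\pi_\alpha(\alpha,i)=i$ and $\pi_\alpha(a,j,t)=\tau_{a,\alpha}(j)$. This map is locally constant, and we call its fibres *sheets*. If $\alpha<\beta$ and $C_\alpha\cap C_\beta\ne\emptyset$, then $a=\{\alpha,\beta\}$ is an edge, the intersection is the union of the segments over $a$, and
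$$\pi_\beta=g_a\circ\pi_\alpha\quad\text{on }C_\alpha\cap C_\beta.\tag{4}$$

**Codes.** For $x=(\alpha,i)$, put $r_x=r_\alpha$ and $e_x=e_\alpha$. For $x=(a,j,t)$, put $r_x=r_{\min a}$ and $e_x=e_{\min a}$. For each $l$, the map $x\mapsto(r_x(l),e_x(l))$ is constant on every segment and on every $N_{l+1}(\alpha,i)$. Hence it is locally constant.

The space $X$ is Hausdorff. Segments are clopen and Hausdorff, core points over different ordinals are separated by their codes, and distinct core points over the same ordinal lie in different sheets.

**Lemma 3.** *If $b=0$, then $X$ has the properties in Theorem B(4). If $b=1$, then $X$ is completely metrizable and has weight $\aleph_1$.*

*Proof.* If $b=0$, the segments are isolated points, and each set
$$N_k(\alpha,i)=\pi_\alpha^{-1}(i)\setminus\bigcup_{l<k}L_l$$
is clopen. The stated properties follow.

Let $b=1$. The given topology has a base of size $\aleph_1$, and there are $\aleph_1$ disjoint open segments. So the weight is $\aleph_1$.

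Enlarge $X$ to a metric graph as follows. Give each segment length $1$. For each segment $I_{a,j}$ and each $\alpha\in a$, join its endpoint $(a,j,t_{a,\alpha})$ to the core point $(\alpha,\tau_{a,\alpha}(j))$ by a new arc of length $2^{-\Delta(a)}$. Let $\rho$ be the path distance, truncated at $1$ and restricted to $X$.

A path of length less than $2^{-\Delta(a)}$ cannot traverse a new arc attached to $I_{a,j}$. So sufficiently small balls about points of $I_{a,j}$ are ordinary intervals in that segment.

A path of length less than $1$ cannot traverse a segment. So if $z=(\alpha,i)$, $x\ne z$ and $\rho(z,x)<1$, then $x=(a,j,t)$ with $\alpha\in a$ and $\tau_{a,\alpha}(j)=i$. For all points $x$ of this form,
$$\rho(z,x)=\min\{1,\ 2^{-\Delta(a)}+|t-t_{a,\alpha}|\}.$$
Therefore $B_\rho(z,2^{-k})\subseteq N_k(z)\subseteq B_\rho(z,2^{1-k})$. Thus $\rho$ is a metric that induces the topology, and distinct core points are at distance $1$.

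Let $(x_s)$ be a Cauchy sequence. If infinitely many terms are core points, or infinitely many lie in one segment, it has a convergent subsequence. Otherwise, pass to a subsequence whose terms lie in distinct segments. Every path between distinct segments passes through a core point, so there are core points $z_s$ with $\rho(x_s,z_s)\to0$. The sequence $(z_s)$ is Cauchy and hence eventually constant. So $(x_s)$ converges. ∎

**Lemma 4.** *Every layer $L_k$ and every star $C_\alpha$ has an open order.*

*Proof.* A layer is a topological sum of segments, each of which has its usual order.

A star is the topological sum of its sheets, so it suffices to order a sheet $\pi_\alpha^{-1}(i)$. Order its segments by increasing level, breaking ties arbitrarily. Use the usual order inside each segment, and put $(\alpha,i)$ last. The order is clearly open at pairs of segment points. It is open at the remaining pairs because a segment of level $k$ in this sheet precedes all of $N_{k+1}(\alpha,i)$. ∎

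Fix such orders from now on.

## 4. The spectrum of the space

### Continuous selections yield equivariant ones

**Lemma 5.** *$\operatorname{Sp}(X)\subseteq\operatorname{sp}(G_\nu,\Omega_\nu)$ for every $\nu$.*

*Proof.* Let $f$ be a continuous selection for $[X]^m$. We may assume $m\le|\Omega_\nu|$. For $\alpha\in V_\nu$, define a selection $h_\alpha$ on $[\Omega_\nu]^m$ by
$$f(\{\alpha\}\times A)=(\alpha,h_\alpha(A)).$$
By (F1) there is $k_\alpha\ge1$ with the following property. For every $A\in[\Omega_\nu]^m$, if $T$ consists of one point from each $N_{k_\alpha}(\alpha,i)$, $i\in A$, then
$$f(T)\in N_{k_\alpha}(\alpha,h_\alpha(A)).\tag{5}$$

The triple $(h_\alpha,k_\alpha,r_\alpha{\restriction}k_\alpha)$ takes only countably many values. So it is constant on a stationary subset of $V_\nu$, say with $h_\alpha=h$ and $k_\alpha=k$. Apply the pressing down lemma successively to the regressive maps $\alpha\mapsto e_\alpha(l)$, $l<k$. We obtain a stationary subset $U$ on which $u_\alpha{\restriction}k$ is also constant. Every edge in $[U]^2$ then has level at least $k$.

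Fix $a=\{\alpha,\beta\}\in[U]^2$ with $\alpha<\beta$, and fix $A\in[\Omega_\nu]^m$. For $t\in I$, let
$$T_t=\{(a,j,t):j\in A\}.$$
The map $t\mapsto f(T_t)$ is continuous, $I$ is connected, and segments are clopen. So there is a single $j_0\in A$ with $f(T_t)=(a,j_0,t)$ for all $t$.

For each $j\in A$ we have $(a,j,0)\in N_k(\alpha,j)$. Applying (5) at $\alpha$ to $A$ and $T_0$ gives $j_0=h(A)$.

For each $j\in A$ we also have $(a,j,b)\in N_k(\beta,g_aj)$. Applying (5) at $\beta$ to $g_aA$ and $T_b$ gives $g_aj_0=h(g_aA)$.

Thus $h(g_aA)=g_ah(A)$ for all $A$ and all $a\in[U]^2$. By (2), $h$ is equivariant under $G_\nu$. ∎

### Equivariant selections yield continuous ones

**Lemma 6.** *If $m\in\operatorname{sp}(G_\nu,\Omega_\nu)$ for all $\nu$, then $m\in\operatorname{Sp}(X)$.*

*Proof.* Fix equivariant selections $h_\nu$ on $[\Omega_\nu]^m$. By (F3), it suffices to cover $[X]^m$ by countably many clopen sets with continuous selections. Every $S\in[X]^m$ is of one of the following three kinds.

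**Step 1: sets that meet a segment.** These are covered by
$$\mathcal A_k=\{S\in[X]^m:S\cap L_k\ne\emptyset\},\qquad k<\omega.$$
By Lemma 4 and (F4), each $\mathcal A_k$ is clopen and has a continuous selection.

**Step 2: sets of core points that involve at least two ordinals.** Here we use the code of a larger ordinal to name a smaller one. For $s\in2^{<\omega}$ and $l<\omega$, put
$$E_{s,l}(S)=\{e_x(l):x\in S,\ r_x\text{ extends }s\}.$$
By (F2), $E_{s,l}$ is locally constant on $[X]^m$, so its fibres form a clopen partition of $[X]^m$. Define
$$\mathcal B_{s,l}=\bigcup_{\alpha\in V}\big\{S\in[X]^m:E_{s,l}(S)=\{\alpha\}\text{ and }S\cap C_\alpha\ne\emptyset\big\}.$$
The terms of this union are clopen and lie in distinct members of that partition. Hence $\mathcal B_{s,l}$ is clopen. On the term indexed by $\alpha$, select $\min(S\cap C_\alpha)$ in the order of $C_\alpha$. By (F4), this defines a continuous selection on $\mathcal B_{s,l}$.

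Suppose $S$ consists of core points and involves ordinals $\alpha<\beta$. Choose an initial segment $s$ of $r_\beta$ that is not an initial segment of $r_\gamma$ for any other ordinal $\gamma$ involved in $S$. Choose $l$ with $e_\beta(l)=\alpha$. Then $E_{s,l}(S)=\{\alpha\}$ and $S$ meets $C_\alpha$, so $S\in\mathcal B_{s,l}$.

**Step 3: sets of core points over a single ordinal.** Put
$$\mathcal K_\alpha=\{S\in[X]^m:S\subseteq C_\alpha\text{ and }|\pi_\alpha[S]|=m\},\qquad\mathcal K=\bigcup_{\alpha\in V}\mathcal K_\alpha.$$
Each $\mathcal K_\alpha$ is clopen by (F2). So $\mathcal K$ is open, and it contains every set of the present kind.

To see that $\mathcal K$ is closed, let $S\notin\mathcal K$. There are two cases.

- *$S$ meets a segment over an edge $\{\alpha,\beta\}$.* That segment meets no stars other than $C_\alpha$ and $C_\beta$. So the sets that meet this segment and lie outside $\mathcal K_\alpha\cup\mathcal K_\beta$ form a neighbourhood of $S$ disjoint from $\mathcal K$.
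- *$S$ contains core points $(\alpha,i)$ and $(\beta,j)$ with $\alpha\ne\beta$.* Take $k>\Delta(\alpha,\beta)$. By (3), no star meets both $N_k(\alpha,i)$ and $N_k(\beta,j)$. So the sets that meet both form a neighbourhood of $S$ disjoint from $\mathcal K$.

Thus $\mathcal K$ is clopen.

For $\alpha\in V_\nu$ and $S\in\mathcal K_\alpha$, let $f_\alpha(S)$ be the unique $x\in S$ with
$$\pi_\alpha(x)=h_\nu(\pi_\alpha[S]).$$
Since $\pi_\alpha$ is locally constant, $f_\alpha$ is continuous by (F1).

Suppose $S\in\mathcal K_\alpha\cap\mathcal K_\beta$ with $\alpha<\beta$. Then $a=\{\alpha,\beta\}$ is an edge in some $[V_\nu]^2$. For $x=f_\alpha(S)$, equation (4) and equivariance give
$$\pi_\beta(x)=g_a\,h_\nu(\pi_\alpha[S])=h_\nu(g_a\pi_\alpha[S])=h_\nu(\pi_\beta[S]).$$
Hence $f_\beta(S)=f_\alpha(S)$. The maps $f_\alpha$ therefore glue to a continuous selection on $\mathcal K$.

The countably many clopen sets $\mathcal A_k$, $\mathcal B_{s,l}$ and $\mathcal K$ cover $[X]^m$, as required. ∎

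Lemmas 3, 5 and 6 prove Theorem 2.

**Proof of Theorem B.** Condition 1 implies condition 2 by Proposition 1. Each of conditions 3 and 4 trivially implies condition 1.

Assume condition 2. For $n\notin Z$, let $(G_n,\Omega_n)$ be the group it provides. Then $Z\subseteq\operatorname{sp}(G_n,\Omega_n)$ and $n\notin\operatorname{sp}(G_n,\Omega_n)$. For all other indices $n<\omega$, use the trivial group on one point, for which $\operatorname{sp}=\mathbb N$. Then $Z=\bigcap_n\operatorname{sp}(G_n,\Omega_n)$, and Theorem 2 gives conditions 3 and 4. ∎

## 5. Sums of primes

The next two lemmas are the finite content of the two halves of the method of [13]: cyclic blocks and binomial divisibility. The count in Lemma 8 also appears in [3].

**Lemma 7.** *Let $n=p_1+\dots+p_d$ be a sum of primes. Let $\sigma$ be a permutation of an $n$-point set $\Omega$ whose cycles $B_1,\dots,B_d$ have lengths $p_1,\dots,p_d$. Then $m\in\mathbb N$ lies in $\operatorname{sp}(\langle\sigma\rangle,\Omega)$ if and only if $m$ is not a subsum of $p_1+\dots+p_d$.*

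*Proof.* If $m$ is a subsum, some union of cycles has size $m$. This set is $\sigma$-invariant and contains no point fixed by $\sigma$. So there is no equivariant selection.

Suppose $m$ is not a subsum. Since $p_s$ is prime, the group generated by $\sigma{\restriction}B_s$ acts freely on the nonempty proper subsets of $B_s$. Choose a point from one set in each orbit and translate these choices. This gives an equivariant selection $h_s$ on those subsets.

No $A\in[\Omega]^m$ is a union of cycles. Let $s$ be least with $\emptyset\ne A\cap B_s\ne B_s$, and put $h(A)=h_s(A\cap B_s)$. The index $s$ is the same for $A$ and $\sigma A$, so $h$ is equivariant. ∎

**Proof of Theorem A.** Apply Theorem 2 with every $(G_\nu,\Omega_\nu)$ equal to the cyclic group of order $p$ acting on $p$ points. By Lemma 7, the spectrum is $\mathbb N\setminus\{p\}$. For $p=3$, the spectrum contains $2$ but not $3$, which gives the remaining assertions. ∎

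**Lemma 8.** *If a prime $q$ lies in $\operatorname{sp}(G,\Omega)$, then $q$ divides the size of no orbit of $G$.*

*Proof.* Suppose that an orbit $O$ has size $N$ with $q\mid N$. An equivariant selection picks each point of $O$ from the same number of $q$-subsets of $O$. That number is
$$\frac1N\binom Nq=\frac{(N-1)(N-2)\cdots(N-q+1)}{q!}.$$
No factor of the numerator is divisible by $q$. So this is not an integer, a contradiction. ∎

**Corollary 9.** *For every set $P$ of primes there is a completely metrizable space $X$ such that $[X]^n$ has a continuous selection exactly when $n$ is not a sum of primes from $P$.*

*Proof.* For $P=\emptyset$, take a discrete space. Otherwise, apply Theorem 2 to the cyclic groups of Lemma 7 associated with all finite sums of primes from $P$. ∎

For example, the odd primes give a space with spectrum $\{1,2,4\}$.

**Lemma 10.** *If $1\le m<n$ and $(m,n)\ne(2,4)$, then $n$ can be written as a sum of primes with no subsum equal to $m$.*

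*Proof.* We use induction on $n$. The number $m$ is a subsum exactly when $n-m$ is, so we may assume $m\le n/2$.

If some prime $p$ divides $n$ but not $m$, use $n=p+\dots+p$. So assume that every prime factor of $n$ divides $m$. Then $n$ is not squarefree. Also $n\ne4$, because $(2,4)$ is excluded. Hence $n\ge8$.

Bertrand's postulate says that for every integer $k\ge4$ there is a prime strictly between $k$ and $2k-2$. Taking $k=\lfloor n/2\rfloor$, we get a prime $q$ with $n/2<q<n-2$.

Put $n'=n-q\ge3$. Since $q\nmid n$, the numbers $n'$ and $n$ are coprime. A prime factor of $n$ therefore divides $m$ but not $n'$, so $m\nmid n'$. In particular, $n'\ne m$ and $(m,n')\ne(2,4)$.

If $n'<m$, write $n'$ as any sum of primes. If $n'>m$, use the induction hypothesis. In both cases $n'$ is a sum of primes with no subsum $m$. Adding the term $q>m$ creates no such subsum. ∎

**Proof of Theorem C.**

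*Part 1.* Suppose that $\mathcal F_m(X)$ has a continuous selection and $n\notin\operatorname{Sp}(X)$. Take $(G,\Omega)$ from Proposition 1. Every orbit has size at least $2$, and by Lemma 8 that size has no prime factor $q\le m$. So each orbit size is a multiple of a prime greater than $m$. Hence $n$ is a sum of primes greater than $m$.

Conversely, suppose $n$ is such a sum. Apply Corollary 9 to the set of primes greater than $m$. The resulting spectrum contains $1,\dots,m$ and omits $n$. By (1), $\mathcal F_m(X)$ has a continuous selection.

*Part 2.* If there is no prime in $(m,n]$, then no $k\le n$ is a sum of primes greater than $m$. Part 1 and (1) give the implication; this direction is due to [3] and [6]. If $p\in(m,n]$ is prime, the space of Theorem A is a counterexample, again by (1).

*Part 3.* The implication is trivial for $m=n$. For $(m,n)=(2,4)$ it follows from part 1, since $4$ is not a sum of odd primes.

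In every other case there is a cyclic group $G$ on an $n$-point set $\Omega$ with no fixed point and with $m\in\operatorname{sp}(G,\Omega)$. For $m>n$, take the group generated by an $n$-cycle. For $m<n$, use Lemmas 10 and 7. Theorem 2, applied to the constant sequence $(G,\Omega)$, gives a completely metrizable space whose spectrum contains $m$ but not $n$. ∎
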